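\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ga}{\Gamma}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[A short proof of the Toeplitz representation theorem]
{A Short Proof of the Toeplitz Representation Theorem\\
for Manifolds with Conical Singularities}
\author{Claude}
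\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J40; Secondary 46L80, 47B10, 47B35}
\keywords{Conical singularity, Toeplitz quantization, Guillemin transform,
Schatten class, resolution of a projection}

\begin{abstract}
Nazaikinskii, Rozenblum, Savin, and Sternin showed that a variant of the
Guillemin transform identifies the pseudodifferential quantization on a
manifold with conical singularities with a finitely summable Toeplitz
quantization. We derive this from one intertwining relation, without computing
the Toeplitz projection and without quoting any estimate for the Szeg\H{o}
projection. In dimension $n\ge2$ the argument gives the optimal range of
summability, which is $k>2n$ and not the published $k>2n-1$. Their theorems on
resolutions of projections are proved by exhibiting one partial isometry.
\end{abstract}

\maketitle

\section*{Introduction}

A quantization of a symbol algebra is called Toeplitz if it has the form
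$a\mapsto PaP$, where the algebra acts in a Hilbert space and the projection
$P$ commutes with it modulo compact operators. When the commutators lie in a
Schatten class $\gS_k$, a cyclic cocycle computes the index
(Connes~\cite{Con}). On a closed manifold, the pseudodifferential quantization
is brought to this form by the Guillemin transform $T$, an isometry onto the
range of the Szeg\H{o} projection $\Pi$ on the cosphere bundle (Boutet de
Monvel~\cite{Bou}, Boutet de Monvel--Guillemin~\cite{BoGu},
Guillemin~\cite{Gui}).

Nazaikinskii--Rozenblum--Savin--Sternin~\cite{NRSS} constructed a transform
$\Ga$ that does the same on a manifold with a conical point. This is their main
result, \cite[Theorem~1.3]{NRSS}, and theirs is the only proof of it known to
us. It inverts a finite rank perturbation of $\Ga^*\Ga$ within the
pseudodifferential calculus, writes the projection $P$ onto $\Ran\Ga$ as a
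$2\times2$ matrix, and estimates the four entries of $[P,a]$. One entry
requires a commutator estimate for $\Pi$. Another is split into nine terms,
which are controlled by the decay of integral kernels on a cylinder, and the
two mixed entries are treated in a similar way.

We never compute $P$. If $\tau_\Psi(a)$ is the pseudodifferential operator with
symbol $a$, then
\begin{equation*}
 (1-P)a\Ga=(1-P)\bigl(a\Ga-\Ga\tau_\Psi(a)\bigr),
\end{equation*}
so it is enough to see that $\Ga$ almost intertwines $\tau_\Psi(a)$ with $a$.
This takes two observations.
\begin{itemize}
\item A cutoff function can be moved across a pseudodifferential operator, even
on the infinite cylinder. The Leibniz rule extracts a factor $(t+i)^{-1}$ from
the commutator, and this is all the decay that is needed.
\item What remains is the Hankel operator $H_b=(1-\Pi)bT$ on a closed manifold.
It needs no separate theory, since $H_b^*H_b$ is an ordinary pseudodifferential
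operator of order $-1$.
\end{itemize}

One exponent in the original statement has to be corrected. In dimension $n$,
the inclusion $[P,a]\in\gS_k$ is asserted in~\cite{NRSS} for $k>2n-1$, on the
premise that $[\Pi,b]\in\gS_k$ for these $k$. We prove that this premise
implies that conclusion. For $n\ge2$, however, both are false when $k\le2n$,
and we give a counterexample. For $k>2n$ we prove the conclusion
unconditionally. The same threshold $2n$ is known for the Szeg\H{o} projection
of the sphere in $\mathbb{C}^n$ (Feldman--Rochberg~\cite{FeRo}). All other
assertions of the theorem are obtained as stated or with smaller remainders.

The second part of~\cite{NRSS} has its own main theorems (Theorems~2.4
and~2.8). They say that a projection has the same $K$-homology class as the
positive spectral projection of its rolled-up resolution. The model is the
comparison of the Szeg\H{o} projection with the Dirac operator; see
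Baum--Douglas--Taylor~\cite{BDT}, Epstein--Melrose~\cite{EpMe}, and, recently,
Gorokhovsky--van Erp~\cite{GoEr}. The proofs in~\cite{NRSS} use induction on
the length of the resolution and a reduction of unbounded resolutions to
bounded ones. We give one formula for the equivalence, valid in both cases.

The constructions studied here are those of~\cite{NRSS}, and the tools are
classical. Estimating a Hankel operator through its square is a standard device
in the theory of Toeplitz operators and extensions; its Schatten class form,
with the doubling of the exponent, appears in Goffeng~\cite[Section~3]{Gof}.
Summation over unit cells is the method of Birman--Solomyak~\cite{BiSo}. In
Section~2 we use the Hodge decomposition of a Hilbert complex
(Br\"uning--Lesch~\cite{BrLe}) and adapt Heinz's semigroup method for the
equation $AX-XB=Y$ (see Bhatia--Rosenthal~\cite{BhRo}).

Section~1 contains the main theorem and its proof. Section~2, which is
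independent of it, treats resolutions. The counterexample is in the Appendix
and is not used in the proofs.

\section{The Toeplitz representation on a manifold with a conical point}

\subsection{The manifold and its pseudodifferential operators}

The setting is that of~\cite[Subsections~1.1 and~1.2]{NRSS}; see
Egorov--Schulze~\cite{EgSc} for background.

\subsubsection*{Two models}
Remove the conical point from a compact $n$-dimensional manifold and replace
the radial variable by $t=-\log r$. The result is a manifold $M$ with a smooth
function $t$ such that $\{t\le0\}$ is compact and
$\{t>0\}=\Omega\times(0,\infty)$, where $\Omega$ is a closed manifold. The
metric on the end is $dt^2+d\omega^2$. We compare $M$ with
\begin{equation*}
 M_1=\Omega\times\RR\qquad\text{and}\qquad
 M_2=\text{the double of }\{t\le10\}.
\end{equation*}
The manifold $M$ shares the open set $U_1=\{t>0\}$ with the cylinder $M_1$, and
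the open set $U_2=\{t<10\}$ with the closed manifold $M_2$. The measures on
these manifolds and on their cosphere bundles are smooth, agree over the shared
sets, and are translation invariant on the end.

\subsubsection*{Cutoff functions}
Let $\cC_j$ be the set of smooth functions of $t$ that are supported in $U_j$
and constant for large $t$. We extend them by zero to $M_j$ and lift them to
the cosphere bundles. Multiplication by $f\in\cC_j$ maps $L^2(M)$ to $L^2(M_j)$
and back. If $f\in\cC_1\cap\cC_2$, it also maps $L^2(M_1)$ to $L^2(M_2)$ and
back. All these operators are denoted by $f$.

\subsubsection*{Symbols and their quantization}
The $*$-algebra $\wt\cA$ consists of pairs $a=(A,\bA)$. Here
$A\in C^\infty(S^*M)$ does not depend on $t$ for $t\ge0$, and $\bA(p)$ is a
classical pseudodifferential operator of order zero on $\Omega$ with parameter
$p\in\RR$, whose parameter-dependent principal symbol is $A|_{t>0}$. Put
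\begin{equation*}
 \wA_1=\bA(-i\partial/\partial t):L^2(M_1)\lra L^2(M_1).
\end{equation*}
Choose $b\in C^\infty(S^*M_2)$ equal to $A$ over $U_2$, and a
pseudodifferential operator $\wA_2$ of order zero on $M_2$ with principal
symbol $b$. Thus $\wA_j$ has principal symbol $A$ over $U_j$ for $j=1,2$. The
\emph{pseudodifferential quantization} is obtained by gluing:
\begin{equation}\label{tau}
 \tau_\Psi(a)=f_1\wA_1g_1+f_2\wA_2g_2,\qquad
 f_l,g_l\in\cC_l,\quad f_1g_1+f_2g_2=1.
\end{equation}
Everything below holds for every choice of $b$, $\wA_2$, $f_l$, and $g_l$.

\subsection{The transform and the main theorem}

The algebra $\wt\cA$ acts in
\begin{equation*}
 \wt\cH=L^2(S^*M)\oplus L^2(M_1)
\end{equation*}
by the $*$-representation $a(v\oplus w)=Av\oplus\wA_1w$. Let
$T:L^2(M_2)\to L^2(S^*M_2)$ be the Guillemin transform of the closed manifold
$M_2$, and let $\Pi=TT^*$. Fix smooth real functions $\chi_1,\chi_2,\psi$ of
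$t$ such that
\begin{gather*}
 \chi_1^2+\chi_2^2=1,\qquad \chi_1=0\text{ for }t\le1,\qquad
 \chi_1=1\text{ for }t\ge3,\\
 \psi\chi_2=\chi_2,\qquad \supp\psi\subset\{t<4\}.
\end{gather*}
In particular, $\chi_j\in\cC_j$. The \emph{pseudo-Guillemin transform}
of~\cite{NRSS} is
\begin{equation*}
 \Ga:L^2(M)\lra\wt\cH,\qquad
 \Ga\varphi=\psi T\chi_2\varphi\oplus\chi_1\varphi.
\end{equation*}
We write $X\equiv Y$ if $X-Y\in\gS_k$ for all $k>n$.

\begin{theorem}\label{main}
The transform $\Ga$ has the following properties.
\begin{itemize}
\item[\textup{1.}] The subspace $\cH=\Ran\Ga$ is closed. Denote the orthogonal
projection onto it by $P$.
\item[\textup{2.}] The operator $\Ga:L^2(M)\to\cH$ is Fredholm and almost
unitary: $\Ga^*\Ga\equiv1$ and $\Ga\Ga^*\equiv P$.
\item[\textup{3.}] If $k>2n$, then $[P,a]\in\gS_k$ for all $a\in\wt\cA$. The
same is true for every $k>n$ such that
\begin{equation}\label{premise}
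 [\Pi,b]\in\gS_k\quad\text{for all }b\in C^\infty(S^*M_2).
\end{equation}
\item[\textup{4.}] For all $a\in\wt\cA$ one has $\Ga^*a\Ga\equiv\tau_\Psi(a)$.
Hence $\Ga$ is an equivalence between $\tau_\Psi$ and the Toeplitz quantization
$a\mapsto PaP$.
\end{itemize}
\end{theorem}

\begin{remark}
In~\cite{NRSS}, assertions 3 and 4 are stated for $k>2n-1$, and
\eqref{premise} is taken as known for these $k$ (Proposition~1.4(4) there).
Since $2n-1\ge n$, under that premise Theorem~\ref{main} contains the original
statement in full. For $n=1$ the premise is true, because $\Pi$ is then a
pseudodifferential operator of order zero on a union of circles. For $n\ge2$,
Proposition~\ref{sharp} shows that the conclusion of assertion~3 holds
\emph{only} for $k>2n$.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}

We need only the two basic properties of the Guillemin transform of a closed
manifold.

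\begin{proposition}[Guillemin~\cite{Gui}]\label{gui}
The operator $T$ is an isometry. For every $b\in C^\infty(S^*M_2)$, the
operator $T^*bT$ is a pseudodifferential operator of order zero with principal
symbol $b$.
\end{proposition}

Recall also that pseudodifferential operators of order $-1$ on $M_2$ belong to
$\gS_k$ for $k>n$. Thus $X\equiv Y$ whenever $X$ and $Y$ are operators of order
zero on $M_2$ with the same principal symbol.

\begin{lemma}\label{move}
If $j,l\in\{1,2\}$ and $f\in\cC_j\cap\cC_l$, then $f\wA_l\equiv\wA_jf$ as
operators from $L^2(M_l)$ to $L^2(M_j)$.
\end{lemma}

\begin{proof}
For $j=l=2$, both sides have the same principal symbol.

Let $j=l=1$. If all derivatives of positive order of a function $g(t)$ are
bounded, then $[g,\wA_1]$ extends from $C_0^\infty$ to a bounded operator
$L^2(M_1)\to H^1(M_1)$. This is the usual rule that a commutator gains one
order.\footnote{Boundedness of $g$ itself plays no role. Write
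$g(t)-g(t')=(t-t')G(t,t')$, where $G$ is bounded with all its derivatives. If
$\alpha$ is a local symbol of $\bA(p)$, integration by parts in $p$ gives the
commutator the amplitude $iG\,\partial_p\alpha$, which has order $-1$ uniformly
in $t,t'$. The smoothing part of $\bA(p)$ contributes a smooth kernel that
decays rapidly in $t-t'$ with all its derivatives.} It applies to $u=t+i$ and
to $uf$, since $f$ is constant near $\pm\infty$. By the Leibniz rule,
\begin{equation*}
 [f,\wA_1]=u^{-1}\bigl([uf,\wA_1]-[u,\wA_1]f\bigr).
\end{equation*}
So it suffices to show that $u^{-1}:H^1(M_1)\to L^2(M_1)$ lies in $\gS_k$ for
$k>n$. Restriction to the cells $Z_m=\Omega\times(m,m+1)$ embeds $H^1(M_1)$
isometrically in $\bigoplus_m H^1(Z_m)$, where $u^{-1}$ acts cell by cell. The
inclusions $H^1(Z_m)\to L^2(Z_m)$ are translates of one operator $\iota$, and
$\iota\in\gS_k$ by Weyl's law for the Neumann Laplacian on $Z_0$. As $k>1$,
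\begin{equation*}
 \|u^{-1}:H^1\to L^2\|_{\gS_k}^k\le
 \|\iota\|_{\gS_k}^k\sum_{m\in\ZZ}\,\sup_{Z_m}|t+i|^{-k}<\infty.
\end{equation*}

Finally, let $j\ne l$. Choose $\rho\in\cC_1\cap\cC_2$ with $\rho f=f$. Then
\begin{equation*}
 f\wA_l\equiv f\wA_l\rho\equiv\rho\wA_jf\equiv\wA_jf.
\end{equation*}
The outer steps are the preceding cases applied to $\rho$. The two middle
operators have kernels compactly supported in $(U_1\cap U_2)^2$, so they act on
$M_2$, and both have principal symbol $fA$.
\end{proof}

Now fix $a\in\wt\cA$ and write $\tau=\tau_\Psi(a)$. Multiplying \eqref{tau} by
$\chi_j$ and applying the lemma to the functions $\chi_jf_l$, we get the
intertwining relation
\begin{equation}\label{key}
 \chi_j\tau\equiv\wA_j\chi_j(f_1g_1+f_2g_2)=\wA_j\chi_j,\qquad j=1,2.
\end{equation}

\subsubsection*{Assertion 4}
By Proposition~\ref{gui}, the identity $\psi\chi_2=\chi_2$, and \eqref{key},
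\begin{equation*}
 \Ga^*a\Ga=\chi_2T^*\psi^2bT\chi_2+\chi_1\wA_1\chi_1
 \equiv\chi_2\wA_2\chi_2+\chi_1\wA_1\chi_1
 \equiv(\chi_2^2+\chi_1^2)\tau=\tau.
\end{equation*}

\subsubsection*{Assertions 1 and 2}
Taking $a=1$ and $\wA_2=1$ gives $\Ga^*\Ga\equiv1$. Being left invertible
modulo compact operators, $\Ga$ has closed range and finite-dimensional kernel.
So it is Fredholm as a map onto $\cH$, and
\begin{equation}\label{R}
 P=\Ga R\quad\text{for some bounded }R:\wt\cH\lra L^2(M).
\end{equation}
Then $\Ga\Ga^*=\Ga\Ga^*P=\Ga(\Ga^*\Ga)R\equiv P$. With assertion~4, this also
gives the equivalence $\Ga\tau\Ga^*\equiv PaP$.

\subsubsection*{Assertion 3}
Put $H_b=bT-T(T^*bT)=(1-\Pi)bT$. By \eqref{key} and the relation
$\wA_2\equiv T^*bT$,
\begin{equation}\label{inter}
 a\Ga-\Ga\tau=\psi(bT\chi_2-T\chi_2\tau)\oplus(\wA_1\chi_1-\chi_1\tau)
 \equiv\psi H_b\chi_2\oplus0.
\end{equation}
Comparing principal symbols, we find that
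\begin{equation*}
 H_b^*H_b=T^*|b|^2T-(T^*\bar bT)(T^*bT)\equiv0,
\end{equation*}
so $H_b\in\gS_k$ for $k>2n$. If instead $k>n$ satisfies \eqref{premise}, then
again $H_b=[b,\Pi]T\in\gS_k$. In either case, \eqref{R} and \eqref{inter} give
\begin{equation*}
 (1-P)aP=(1-P)(a\Ga-\Ga\tau)R\in\gS_k.
\end{equation*}
The same holds for $a^*$, and therefore
$[P,a]=\bigl((1-P)a^*P\bigr)^*-(1-P)aP\in\gS_k$. \qed

\section{Quantizations obtained from resolutions}

\subsection{Resolutions and the equivalence theorem}

Let $\cA$ be any $C^*$-algebra. An orthogonal projection in a representation
space of $\cA$ is \emph{admissible} if it commutes with $\cA$ modulo compact
operators. Its Toeplitz quantization then has a class in $K^1(\cA)$. This class
is additive on orthogonal sums, vanishes for projections that commute with
$\cA$ exactly, and is the same for $V^*V$ and $VV^*$ if $V$ is a partial
isometry commuting with $\cA$ modulo compact operators (see
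Blackadar~\cite{Bla}).

Let $\cA$ be represented in Hilbert spaces $\cH_0,\dots,\cH_m$, where
$m\ge1$.\footnote{For length zero, the operator $D$ of~\cite{NRSS} is $2P_0-1$,
and there is nothing to prove.} Consider closed densely defined operators with
closed ranges
\begin{equation*}
 \cH_0\xrightarrow{\ d_0\ }\cH_1\xrightarrow{\ d_1\ }\cdots
 \xrightarrow{\ d_{m-1}\ }\cH_m,\qquad
 \Ker d_j=\Ran d_{j-1}\quad(0<j<m).
\end{equation*}
Let $P_0$ and $P_m$ be the projections onto $\Ker d_0$ and
$(\Ran d_{m-1})^\perp$. The sequence is an \emph{admissible resolution} of
$P_0$ in either of the following cases.
\begin{itemize}
\item[(B)] The $d_j$ are bounded, and $[d_j,a]$ is compact for all $a\in\cA$.
\item[(U)] One has $m>1$, every $a\in\cA$ preserves the domains $\cD(d_j)$, the
commutators $[d_j,a]$ are bounded, and
$\Delta_j=d_j^*d_j+d_{j-1}d_{j-1}^*$ has compact resolvent for $0<j<m$.
\end{itemize}
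In $\bigoplus_j\cH_j$, put
\begin{equation*}
 d=\bigoplus_jd_j,\qquad B=d+d^*,\qquad D=B+P_0+(-1)^{m+1}P_m,
\end{equation*}
where $B$ and $D$ have domain $\cD(d)\cap\cD(d^*)$.

\begin{theorem}[{\cite[Theorems~2.4 and~2.8]{NRSS}}]\label{res}
For an admissible resolution, $D$ is self-adjoint, its positive spectral
projection $P_+(D)$ and the projections $P_0$, $P_m$ are admissible, and
$[P_+(D)]=[P_0]$ in $K^1(\cA)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{res}}

Let $\delta_j$ be the part of $d_j$ acting from $(\Ker d_j)^\perp=\Ran d_j^*$
to $\Ran d_j$. It is closed and bijective, so it has a bounded inverse. Put
$\delta=\bigoplus_j\delta_j$. By exactness,
\begin{equation*}
 \bigoplus_j\cH_j=\Ran(P_0+P_m)\oplus\Ran d^*\oplus\Ran d,\qquad
 B=0\oplus\begin{pmatrix}0&\delta^*\\ \delta&0\end{pmatrix}.
\end{equation*}
Hence $B$ and $D$ are self-adjoint, and $B$ is invertible on $(\Ker B)^\perp$.
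The positive and negative spectral projections $E_\pm$ of $B$ satisfy
\begin{equation}\label{sum}
 E_++E_-+P_0+P_m=1.
\end{equation}

\subsubsection*{Admissibility}
In case (B), the projections $E_\pm$ are continuous functions of $B$, so they
are admissible.

In case (U), we have
$\Delta_j=\delta_{j-1}\delta_{j-1}^*\oplus\delta_j^*\delta_j$ for $0<j<m$.
Since $m>1$, it follows that every $\delta_j^{-1}$ is compact. Thus $B$ has a
compact inverse on $(\Ker B)^\perp$, and $e^{-sB}E_+$ is compact for $s>0$.
Taking adjoints in the hypothesis for $a^*$ shows that $a$ preserves
$\cD(d^*)$ and that $[a,d^*]$ is bounded. So $a$ preserves $\cD(B)$ and $[a,B]$
is bounded. For $s\ge0$, put
\begin{equation*}
 F(s)=e^{-sB}E_+\cdot a\cdot e^{sB}(1-E_+).
\end{equation*}
The outer factors are contractions, and differentiating on $\cD(B)$ replaces
$a$ by $[a,B]$. Therefore $\|F(s)-F(0)\|\le s\|[a,B]\|$, and
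$F(0)=E_+a(1-E_+)$ is a norm limit of compact operators. This holds for $a^*$
too, so $E_+$ is admissible. Replacing $B$ by $-B$ shows that $E_-$ is
admissible.

In both cases $P_0+P_m$ is admissible by \eqref{sum}. So are $P_0$ and $P_m$,
because $\cA$ preserves degrees.

\subsubsection*{The equivalence}
Let $O$ be the projection onto the sum of the $\cH_j$ with $j$ odd. It commutes
with $\cA$ and with $P_m$, and $OP_0=0$. By the definition of $D$,
\begin{equation*}
 P_+(D)=P_0+OP_m+E_+,
\end{equation*}
so this projection is admissible. The involution $\gamma=1-2O$ anticommutes
with $B$, whence $\gamma E_+\gamma=E_-$. Consequently,
\begin{equation*}
 2E_+OE_+=E_+-E_+\gamma E_+=E_+,\qquad
 2OE_+O=O(E_++E_-)O=O-OP_m.
\end{equation*}
The operator
\begin{equation*}
 V=P_0+OP_m+\sqrt2\,OE_+
\end{equation*}
therefore satisfies $V^*V=P_+(D)$ and $VV^*=P_0+O$. It commutes with $\cA$
modulo compact operators, so $[P_+(D)]=[P_0]+[O]=[P_0]$. \qed

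\appendix
\section{The exponent $2n$ is optimal}

We return to the notation of Section~1. A smaller exponent would force Poisson
brackets of symbols to vanish.

\begin{proposition}\label{sharp}
If $n\ge2$, then $[P,a]\notin\gS_{2n}$ for some $a\in\wt\cA$. Consequently,
\eqref{premise} also fails for every $k\le2n$.
\end{proposition}

\begin{proof}
Take a chart in $\{t<0\}$ and a real function $\beta\in C_0^\infty$ in this
chart that equals $1$ on an open set $W$. Put
\begin{equation*}
 A=\beta(x)x_1,\qquad A'=\beta(x)\xi_1/|\xi|,\qquad a=(A,0),\qquad a'=(A',0),
\end{equation*}
where $|\xi|$ is the Euclidean norm. The elements $a,a'\in\wt\cA$ are
self-adjoint and commute. Suppose that $[P,a]$ and $[P,a']$ both lie in
$\gS_{2n}$. Then so do $X=(1-P)a\Ga$ and $Y=(1-P)a'\Ga$, and hence
\begin{equation}\label{comm}
 \Ga^*(aPa'-a'Pa)\Ga=Y^*X-X^*Y\in\gS_n.
\end{equation}

Let $K=\Ga^*\Ga-1=\chi_2(T^*\psi^2T-1)\chi_2$. By \eqref{R},
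$\Ga^*=\Ga^*P=(1+K)R$, so that
\begin{equation*}
 P-\Ga(1-K)\Ga^*=\Ga K^2R\in\gS_n.
\end{equation*}
Substituting this into \eqref{comm} and writing $S=\Ga^*a\Ga$ and
$S'=\Ga^*a'\Ga$, we obtain
\begin{equation*}
 Q=[S,S']-(SKS'-S'KS)\in\gS_n.
\end{equation*}
By Proposition~\ref{gui}, $S$, $S'$, and $K$ are pseudodifferential operators
of orders $0$, $0$, and $-1$ with kernels supported in $\{t\le3\}^2$. The first
two have principal symbols $A$ and $A'$. As the symbols are scalar,
$SKS'-S'KS$ has order $-2$. Thus $Q$ has order $-1$, and over $W$ its principal
symbol is
\begin{equation*}
 q(\xi)=i\,\partial_{\xi_1}\bigl(\xi_1/|\xi|\bigr)
 =i\bigl(|\xi|^2-\xi_1^2\bigr)/|\xi|^3.
\end{equation*}

Choose $\varphi\in C_0^\infty(W)$ of norm one, supported in a small cube. The
functions $e_\nu=\varphi e^{i\nu\cdot x}$, $\nu\in\ZZ^n$, are the images of an
orthonormal basis under a bounded operator. Hence $Q\in\gS_n$ implies that
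$\sum_\nu|(Qe_\nu,e_\nu)|^n<\infty$. On the other hand,
$(Qe_\nu,e_\nu)=q(\nu)+O(|\nu|^{-2})$, and $|q(\nu)|\ge\frac34|\nu|^{-1}$ in
the open cone $|\nu_1|<|\nu|/2$. This cone is nonempty for $n\ge2$, so the sum
diverges, a contradiction.

The last claim follows from assertion~3 of Theorem~\ref{main} with $k=2n$,
since $\gS_k\subset\gS_{2n}$ for $k\le2n$.
\end{proof}

\end{document}
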